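\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[textwidth=14.5cm,textheight=21cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Mah}{\mathfrak{M}}

\begin{document}

\title{Beurling's uncertainty principle in measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beurling's theorem says that $|f(x)\hat f(y)|\,\e^{2\pi|xy|}$ is integrable only
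for $f=0$. We show that it suffices to control the measure of the set where
this expression is large. On the line, the growth of that measure determines
exactly how far $f$ is from a Gaussian. In every dimension, the theorems of
Beurling, Hardy, and Bonami--Demange--Jaming remain true, with the same constant
and the same extremal functions, when nothing is assumed on exceptional sets of
finite measure. The results contain the theorem of Benedicks as well. The
proofs use random periodization, Mahler measure, and subharmonic functions.
\end{abstract}

\maketitle

\section{Introduction}

The Fourier transform of $f\in L^2(\R)$ is normalized as
\[
\hat f(y):=\int_\R\e^{-2\pi\imag xy}f(x)\,\diff x,\qquad y\in\R,
\]
and $|E|$ stands for the Lebesgue measure of a set $E$. Two classical theorems
prevent $f$ and $\hat f$ from being small together. The first one, which grew
out of Hardy's paper \cite{Hardy}, is due to Beurling (see \cite{Beu} and
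H\"ormander \cite{H}): if
\begin{equation}
\int_\R\int_\R|f(x)\hat f(y)|\,\e^{2\pi|xy|}\,\diff x\,\diff y<+\infty,
\label{eq-beu}
\end{equation}
then $f=0$. Bonami, Demange, and Jaming \cite{BDJ} proved, in all dimensions,
that a polynomial denominator in \eqref{eq-beu} admits only polynomial
multiples of Gaussians. Hedenmalm \cite{Hed} replaced \eqref{eq-beu} by an
assumption on the analytic continuation of $\int\bar f(x)f(\lambda x)\,\diff x$
in $\lambda$, and Gao \cite{Gao} developed that method further. For related
recent work, see \cite{Lys,Neyt}. The second theorem is due to Benedicks
\cite{Ben} and Amrein and Berthier \cite{AB}: if $f$ and $\hat f$ both vanish off
sets of finite measure, then $f=0$. It was made quantitative by Nazarov
\cite{Naz}, and in higher dimensions by Jaming \cite{Jam}.

These theorems have complementary strengths. Beurling's has the exact constant
$2\pi$, but its proofs get analyticity from the hypothesis, and so need that
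hypothesis everywhere. Nazarov's inequality depends only on the measures of the
sets involved, but its constant is not sharp, and it cannot single out the
Gaussians.

Our starting point is a feature that the two hypotheses share. Under either of
them, the set where $|f(x)\hat f(y)|>\e^{-2\pi|xy|}$ has finite area. For a
general $f\in L^2(\R)$, we record the size of this set by the function
\begin{equation}
\mu_f(t):=\big|\big\{(x,y)\in\R^2:\,|f(x)\hat f(y)|>
\max(\e^{-t},\e^{-2\pi|xy|})\big\}\big|,\qquad t>0.
\label{eq-mu}
\end{equation}
By a \emph{weight} of index $\rho$, where $1\le\rho<2$, we mean a nondecreasing
function $\omega$ on $[1,+\infty)$ such that $\omega(r)\ge1+\log r$ and
$\omega(r)/r^\rho$ is nonincreasing. A \emph{Gaussian} is a function
$c\,\e^{-\pi ax^2}$ with $c\in\C$ and $a>0$.

\begin{thm}
Let $f\in L^2(\R)$, and let $\omega$ be a weight. Then
\[
\mu_f(t)=\mathrm O\Big(\sqrt{t\,\omega(\sqrt t)}\Big),\qquad t\to+\infty,
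\]
holds if and only if $f(x)=\e^{-\pi ax^2}\phi(x)$ a.e., where $a>0$ and $\phi$ is
an entire function with $\log|\phi(z)|\le C\omega(1+|z|)$ for some constant $C$.
Moreover,

{\rm(a)} $\mu_f(t)=\mathrm O(\sqrt{t\log t})$ if and only if $f$ is a polynomial
times a Gaussian,

{\rm(b)} $\mu_f(t)=\mathrm o(\sqrt{t\log t})$ if and only if $f$ is a Gaussian,
and

{\rm(c)} $\mu_f(t)=\mathrm o(\sqrt t)$ if and only if $f$ is a Gaussian with
$\|f\|^2_{L^2}\le2^{-1/2}$, and then $\mu_f\equiv0$.
\label{thm-1}
\end{thm}

If $f$ satisfies the hypothesis of Beurling or that of Benedicks, then $\mu_{cf}$
is bounded for every constant $c$, and (c) gives $f=0$. So both theorems are
contained in Theorem \ref{thm-1}, which allows the area to be infinite and puts
no restriction on the size of $f(x)\hat f(y)$ on the exceptional set. Beyond the
polynomial range, the theorem shows, for $0<\beta<2$, that
$\mu_f(t)=\mathrm O(t^{(2+\beta)/4})$ holds precisely when $f$ is a Gaussian
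times an entire function which is $\mathrm O(\e^{C|z|^\beta})$ for some $C$.

When the constant $2\pi$ is increased, the exceptional set becomes large for
every function. Let $\mu_f(t,\kappa)$ be defined by \eqref{eq-mu} with
$2\pi\kappa$ in place of $2\pi$.

\begin{thm}
There is an absolute constant $c>0$ such that
\[
\limsup_{t\to+\infty}\frac{\mu_f(t,\kappa)}{t}\ge c\,(\kappa-1)^4,
\qquad 1<\kappa\le2,
\]
for every nonzero $f\in L^2(\R)$.
\label{thm-2}
\end{thm}

The results in higher dimensions are stated in Section \ref{sec-high}. They
include Hardy's theorem with the two Gaussian bounds assumed only off sets of
finite measure.

\begin{rem}
The restriction $\rho<2$ is needed. For $f(x)=\e^{-x^4}$ we have
$|\hat f(y)|\le C\e^{-c|y|^{4/3}}$, so that $\mu_f(t)=\mathrm O(t)$, although $f$
has order $4$. Hence Theorem \ref{thm-1} fails for $\omega(r)=r^2$. The constant
$2\pi$ cannot be lowered either. For $f(x)=\e^{-\pi\beta x^2}$ with $|\beta|=1$
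and $\re\beta>0$, we have $|f(x)\hat f(y)|\le\e^{-2\pi(\re\beta)|xy|}$
everywhere.
\end{rem}

\begin{rem}
For a nonzero Gaussian, $\mu_f(t,\kappa)/t\to\frac2\pi\arccos\frac1\kappa$. The
linear growth in Theorem \ref{thm-2} is therefore optimal. We have not
determined the best dependence on $\kappa$.
\end{rem}

The proof of Theorem \ref{thm-1} has three stages. A periodization argument
gives $|f(x)\hat f(y)|\le C\e^{-b|xy|}$ everywhere, for some small $b>0$. The
resulting analyticity lets us fill in the exceptional set and reach the constant
$2\pi$, up to a subquadratic error. This forces a Gaussian factor, after which
the error improves itself until it has the size $\omega$. The last two stages
work in any dimension, and we begin with them.

\section{A family of exceptional sets}
\label{sec-sets}

We work in $\R^n$. We write $\ip zw=z_1w_1+\cdots+z_nw_n$, also for complex
vectors, and use the Fourier kernel $\e^{-2\pi\imag\ip xy}$. For
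$f\in L^2(\R^n)$, we put $\Pi_f(x,y):=|f(x)\hat f(y)|$ and
\[
E_f(t,\kappa,L):=\big\{(x,y)\in\R^{2n}:\,\Pi_f(x,y)>
\max\big(\e^{-t},\e^{L-2\pi\kappa|\ip xy|}\big)\big\}.
\]
Thus $\mu_f(t,\kappa)=|E_f(t,\kappa,0)|$ for $n=1$. The measures of these sets
do not change if $f$ is replaced by $|\det T|^{1/2}f\circ T$, where $T$ is a real
invertible matrix. Constants $C,c>0$ may change from line to line, and we write
$C_f$ when we wish to stress a dependence on $f$.

We call $f$ \emph{subcritical} (compare \cite{GT}) if $f\ne0$ and
\begin{equation}
\Pi_f(x,y)\le C\e^{-b|\ip xy|}\quad\text{a.e.}
\label{eq-sub}
\end{equation}
for some $b>0$. We call $f$ \emph{nearly critical} if $f\neq0$ and \eqref{eq-sub}
holds for every $b<2\pi$, with $C$ depending on $b$.

Let $f$ be subcritical. Using \eqref{eq-sub} at $n$ suitable linearly
independent points $y$ with $\hat f(y)\ne0$, we see that $f$ decays
exponentially, and so does $\hat f$ by symmetry. Both functions are then real
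analytic, and hence nonzero on dense sets. Another use of \eqref{eq-sub} shows
that they decay faster than every exponential. In particular, they are entire.
If $f$ is nearly critical, a weighted geometric mean of these bounds gives
\begin{equation}
\Pi_f(x,y)\le C_{b,K}\,\e^{-b|\ip xy|-K|x|-K|y|},\qquad 0<b<2\pi,\quad K>0.
\label{eq-near}
\end{equation}

Exceptional sets will be filled in by the following form of the classical
two-constants theorem.

\begin{lem}
Let $F$ be holomorphic, with $\log|F|\le M$, in a ball of radius $R$ in $\C^m$
with center $z_0\in\R^m$. Let $L\le M$, and suppose that the real points of the
ball at which $\log|F|>L$ form a set of measure at most $\delta R^m$. Then
\[
\log|F(z_0)|\le L+C(M-L)\,\delta^{1/(2m)},
\]
where $C$ depends only on $m$.
\label{lem-two}
\end{lem}

\begin{proof}
We may take $z_0=0$, $R=1$, and $L<M$. Since $\int_I|s|^{m-1}\diff s\ge c|I|^m$
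for measurable $I\subset\R$, polar coordinates provide a real unit vector
$\theta$ for which the open set $I:=\{s\in(-1,1):\log|F(s\theta)|>L\}$ has
$|I|\le C\delta^{1/m}$. The function $v(\zeta):=(\log|F(\zeta\theta)|-L)/(M-L)$
is subharmonic and at most $1$ in the unit disk. The maximum principle in the
two half-disks gives
\[
v(\xi+\imag\eta)\le C|\eta|+\frac1\pi\int_I
\frac{|\eta|\,\diff s}{(\xi-s)^2+\eta^2},
\qquad|\xi+\imag\eta|\le\tfrac12,\quad\eta\ne0.
\]
Averaging over the disk of radius $r\le\frac12$ about $0$, we get
$v(0)\le Cr+|I|/r$. For $r>\frac12$ this inequality is trivial. It remains to
minimize over $r>0$.
\end{proof}

\begin{lem}
Let $f$ be subcritical with exponent $b$. There are constants $M,C$, depending
only on $n$ and $b$, with the following property. If $1\le\kappa\le2$, $L\ge0$,
and $\Pi_f(x_0,y_0)=\e^{-t}$ with $t\ge t_0(f)$, then
\begin{equation}
2\pi\kappa|\ip{x_0}{y_0}|-t\le L+Ct\,
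\bigg(\frac{|E_f(Mt,\kappa,L)\cap(D_1\times D_2)|}{t^n}\bigg)^{1/(4n)}
\label{eq-box}
\end{equation}
for some ellipsoids $D_1,D_2\subset\R^n$ with $|D_1|\le Ct^n/(1+|y_0|)$ and
$|D_2|\le Ct^n/(1+|x_0|)$.
\label{lem-box}
\end{lem}

\begin{proof}
The function
\[
\Psi(x):=\sup_y\big\{b|\ip xy|+\log\big(|\hat f(y)|/\|\hat f\|_\infty\big)\big\}
\]
is finite, even, and convex, with $\Psi(0)=0$. As $\hat f\ne0$ on a dense set,
$\Psi(x)\ge|x|-C_f$, and \eqref{eq-sub} says that $|f|\le C_f\e^{-\Psi}$. Let
$\mathbb B$ be the closed unit ball of $\R^n$. For large $t$, the symmetric
convex body $K:=\{\Psi\le t\}$ lies between $\mathbb B$ and $2t\mathbb B$. By
John's theorem, $T\mathbb B\subset K\subset\sqrt n\,T\mathbb B$ for some positive
definite symmetric matrix $T$. We introduce the coordinates
\[
x=TX,\qquad y=tT^{-1}Y,
\]
so that $\ip xy=t\ip XY$ and $\diff x\,\diff y=t^n\diff X\,\diff Y$. By convexity,
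$\Psi(x)\ge t|X|/\sqrt n-t$. From this, and from the inequality $\Psi\le t$ on
$T\mathbb B$, we obtain
\begin{equation}
|f(x)|\le C_f\,\e^{t-b_1t|X|},\qquad|\hat f(y)|\le C_f\,\e^{t-b_1t|Y|},
\qquad b_1:=\min(b,n^{-1/2}).
\label{eq-XY}
\end{equation}
It follows that $|X_0|+|Y_0|\le4/b_1$ for large $t$. We also have
$|\hat f(y)|\le C_f\e^{-2|y|}$, and the geometric mean of this bound and
\eqref{eq-XY} is $C_f\e^{t/2-b_1t|Y|/2-|y|}$. Fourier inversion now shows that,
for large $t$, we have $|f(x)|\le\e^t$ for all complex $x$ with
$|\im X|\le R:=b_1/(4\pi)$. In the same way, $|\hat f(y)|\le\e^t$ for
$|\im Y|\le R$.

Consider $F:=f(x)\hat f(y)\,\e^{\pm2\pi\kappa\ip xy}$, where
$\pm\ip{x_0}{y_0}\ge0$, as a function of $(X,Y)$ in the complex ball of radius
$R$ about $(X_0,Y_0)$. In this ball, $2\pi\kappa|\ip xy|\le Mt$ for some
$M=M(n,b)$, and so $\log|F|\le(M+2)t$. The real points at which $\log|F|>L$
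belong to $E_f(Mt,\kappa,L)\cap(D_1\times D_2)$, where $D_1:=x_0+RT\mathbb B$ and
$D_2:=y_0+RtT^{-1}\mathbb B$. Lemma \ref{lem-two} gives \eqref{eq-box}, the case
$L>(M+2)t$ being trivial.

Finally, the eigenvalues of $T$ are at least $n^{-1/2}$, and the largest is at
least $b_1|x_0|/4$. Hence $\det T\ge c(1+|x_0|)$. The eigenvalues of $tT^{-1}$ are
at least $\frac12$, and the largest is at least $b_1|y_0|/4$. Hence
$t^n/\det T\ge c(1+|y_0|)$. These inequalities give the bounds for $|D_2|$ and
$|D_1|$.
\end{proof}

\section{Gaussian factors}
\label{sec-gauss}

For a weight $\omega$, let $\G_\omega$ be the class of functions
$\e^{-\pi\ip{Ax}x}\phi(x)$, where $A$ is a real positive definite symmetric matrix
and $\phi$ is entire in $\C^n$, with $\log|\phi(z)|\le C\omega(1+|z|)$ for some
$C$. For a nonzero function, $A$ and $\phi$ are unique, since $\phi$ has order
less than $2$. A shift of contour shows that the Fourier transform equals
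\begin{equation}
\e^{-\pi\ip{A^{-1}y}y}\chi(y),\qquad
\chi(w):=\int_{\R^n}\e^{-\pi\ip{Ax}x}\phi(x-\imag A^{-1}w)\,\diff x.
\label{eq-ft}
\end{equation}
Since $\omega(1+r+s)\le4\omega(1+r)+4\omega(1)(1+s)^\rho$, we get
$\log|\chi(w)|\le C'\omega(1+|w|)$. Here $C'$ depends only on $C$, $A$, $\rho$, and
an upper bound for $\omega(1)$. In particular, $\G_\omega$ is invariant under the
Fourier transform.

\begin{lem}
Suppose that $h$ is nearly critical and that $h(z)=\e^{-\pi\ip{Bz}z}\psi(z)$, where
$B$ is real and symmetric and $\psi$ is entire of order at most $\rho\in[1,2)$.
Then $B$ is positive definite.
\label{lem-pos}
\end{lem}

\begin{proof}
Assume that $\beta:=\ip{B\theta}\theta\le0$ for a real unit vector $\theta$. Pick
$a\in\R^n$ with $h(a)\ne0$, and write $h(a+\zeta\theta)=\e^{-\pi\beta\zeta^2}k(\zeta)$.
Then $k$ has order at most $\rho$, and $k(0)\ne0$. Fix $\lambda=\e^{\imag\alpha}$
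with $\pi/2<\alpha<\pi/\rho$.

We claim that $k(s)k(\lambda s)$ and $k(s)k(\bar\lambda s)$ tend to $0$ as
$s\to\pm\infty$. If $\beta<0$, this follows from $|k(s)|\le C\e^{\pi\beta s^2}$. If
$\beta=0$, Fourier inversion bounds both products by
\[
\int_{\R^n}\Pi_h(a+s\theta,y)\,\e^{2\pi(\sin\alpha)|\ip{s\theta}y|}\,\diff y,
\]
which tends to $0$ by \eqref{eq-near}. So $k(\zeta)k(\lambda\zeta)$ tends to $0$
along the lines $\R$ and $\bar\lambda\R$. These lines cut the plane into sectors
of opening less than $\pi/\rho$. By the theorems of Phragm\'en--Lindel\"of and
Liouville, the product vanishes identically, which contradicts $k(0)\ne0$.
\end{proof}

In the next proof, the product $g(z)g(\imag z)$ goes back to Beurling and
H\"ormander \cite{H}. The convolution with a Gaussian and the use of acute
sectors are taken from \cite{BDJ}.

\begin{prop}
Let $f$ be nearly critical, let $\omega$ be a weight of index $\rho$, and suppose
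that
\begin{equation}
\log\Pi_f(x,y)+2\pi|\ip xy|\le\omega(1+|x|+|y|),\qquad x,y\in\R^n.
\label{eq-err}
\end{equation}
Then $f\in\G_\omega$. More precisely, $f=\e^{-\pi\ip{Ax}x}\phi$ and
$\hat f=\e^{-\pi\ip{A^{-1}y}y}\chi$, where $\log|\phi(z)|$ and $\log|\chi(z)|$ are
at most $C\omega(1+|z|)$, and $C$ depends only on $f$, $\rho$, and an upper bound
for $\omega(1)$.
\label{prop-factor}
\end{prop}

\begin{proof}
All constants below have the stated dependence.

STEP 1. Put $\gamma(x):=\e^{-\pi\ip xx}$ and $g:=f*\gamma$, so that
$\hat g=\hat f\gamma$. Then $g$ is entire, $g\ne0$, and $|g(z)|\le C\e^{\pi|z|^2}$.
The function $g$ is nearly critical, because for $0<b<2\pi$,
\[
\Pi_g(x,y)\le C_b\,\e^{-b|\ip xy|}\int_{\R^n}\e^{b|w||y|-\pi|w|^2-\pi|y|^2}\diff w
\le C_b'\,\e^{-b|\ip xy|}.
\]
For $x\in\R^n$ and $\lambda\in\C$ with $|\lambda|=1$, we have
\[
|g(x)g(\lambda x)|\le\int_{\R^n}\int_{\R^n}\Pi_f(x-w,y)\,
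\e^{2\pi|\ip xy|-\pi|w|^2-\pi|y|^2}\,\diff w\,\diff y.
\]
Where $|w|^2+|y|^2\le8|x|^2$, the integrand is at most $\e^{\omega(1+5|x|)}$, by
\eqref{eq-err}. Elsewhere, it is at most $C\e^{-\pi(|w|^2+|y|^2)/4}$. As
$\omega(r)\ge1+\log r$, we conclude that
\begin{equation}
\log|g(x)g(\lambda x)|\le C\omega(1+|x|).
\label{eq-gg}
\end{equation}

STEP 2. Let $h(z)$ be either $g(z)$ or $\overline{g(\bar z)}$, let $\theta$ be a
real unit vector, and let $|\lambda|=1$, $\lambda^4\ne1$. By \eqref{eq-gg}, the
subharmonic function $v(\zeta):=\log|g(\zeta\theta)h(\lambda\zeta\theta)|$
satisfies
\[
v(\zeta)\le C\omega(1+|\zeta|)\le C\omega(r)\big(1+|\zeta/r|^\rho\big),
\qquad\zeta\in\R\cup\bar\lambda\R,
\]
for every $r\ge1$. In each of the two acute sectors between these lines,
$|\zeta|^\rho$ is comparable to a positive harmonic function, namely a rotation
of $\re\zeta^\rho$, with constants depending only on $\rho$. Since
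$v\le C(1+|\zeta|^2)$, the Phragm\'en--Lindel\"of principle extends the last bound
to the acute sectors, uniformly in $\lambda$. We choose $r=1+|\zeta|$ and let
$\lambda\to\imag$ from either side. The acute sectors then fill out all four
quadrants. Hence $G(z):=g(z)h(\imag z)$ satisfies
\[
\log|G(\zeta\theta)|\le C\omega(1+|\zeta|),\qquad\zeta\in\C.
\]
By Cauchy's estimate, the homogeneous part $G_k$ of degree $k$ has
$|G_k(x)|\le(|x|/r)^k\e^{C\omega(1+r)}$ for $x\in\R^n$ and $r>0$. For
$z=x+\imag y$, the number $2^{-k}G_k(z)$ is a Fourier coefficient of
$s\mapsto G_k(x\cos s+y\sin s)$, and so $|G_k(z)|\le(2|z|/r)^k\e^{C\omega(1+r)}$.
We take $r=4|z|$ and sum over $k$. With $u:=\log|g|$, the outcome is
\begin{equation}
u(z)+u(Jz)\le C\omega(1+|z|),\qquad z\in\C^n,
\label{eq-uJ}
\end{equation}
for each of the two orthogonal maps $Jz=\imag z$ and $Jz=\overline{\imag z}$ of
$\C^n=\R^{2n}$.

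STEP 3. For $r=1,2,4,\ldots$, let $H_r$ be the Poisson integral of $u$ in the
ball $\{|z|<r\}$ of $\R^{2n}$. As $u$ is subharmonic, $u\le H_r\le H_{2r}$ in this
ball, and the mean of $u$ over the sphere $\{|z|=r\}$ is at least $H_1(0)>-\infty$.
Consequently, the mean of $|u|$ over this sphere is at most $Cr^2$, while that
of $|u+u\circ J|$ is at most $C\omega(r)$, by \eqref{eq-uJ}. The derivatives of
order $k\le2$ of $H_r+H_r\circ J$ at the origin are therefore at most
$C\omega(r)/r^k$ in modulus. Since multiplication by $1+\imag$ is invertible, the
choice $Jz=\imag z$ gives
\[
|H_r(0)|\le C\omega(r),\qquad|\nabla H_r(0)|\le C\omega(r)/r.
\]

The harmonic function $H_{2r}-H_r$ is nonnegative, and it is at most $C\omega(r)$
at the origin. So its Hessian has norm at most $C\omega(r)/r^2$ for $|z|\le r/2$.
As $\rho<2$, these bounds can be summed over the dyadic radii. Thus the Hessians
of $H_r$ converge locally uniformly, and for $|z|\le r/2$ they are within
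$C\omega(r)/r^2$ of the limit. The third derivatives of $H_r$ are
$\mathrm O(1/r)$ for $|z|\le r/2$, so the limit is constant. It is the Hessian of
a real quadratic form $q$ on $\R^{2n}$, which does not depend on $\omega$. By
Taylor's formula,
\[
u(z)\le H_r(z)\le q(z)+C\omega(r),\qquad|z|\le r/2.
\]
The bound for the second derivatives of $H_r+H_r\circ J$ shows that $q+q\circ J=0$.
For $Jz=\imag z$, this means that $q(z)=-\pi\re\ip{Bz}z$ for a complex symmetric
matrix $B$. For $Jz=\overline{\imag z}$, it then means that $B$ is real. We have
shown that
\[
g(z)=\e^{-\pi\ip{Bz}z}\psi(z),\qquad\log|\psi(z)|\le C\omega(1+|z|).
\]

STEP 4. By Lemma \ref{lem-pos}, $B$ is positive definite. By \eqref{eq-ft},
\[
\hat f(y)=\hat g(y)/\gamma(y)=\e^{-\pi\ip{(B^{-1}-I)y}y}\chi(y),\qquad
\log|\chi(w)|\le C\omega(1+|w|).
\]
The function $\hat f$ is nearly critical, so $B^{-1}-I$ is positive definite, again
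by Lemma \ref{lem-pos}. We put $A:=(B^{-1}-I)^{-1}$ and apply \eqref{eq-ft} to
$\hat f$ to finish the proof.
\end{proof}

The uniformity of the constant in Proposition \ref{prop-factor} makes the
following iteration possible.

\begin{prop}
Let $\omega$ be a weight. If $f$ is subcritical and
\begin{equation}
\big|E_f\big(t,1,K\omega(\sqrt t)\big)\big|=
\mathrm O\big((t\,\omega(\sqrt t))^{n/2}\big),\qquad t\to+\infty,
\label{eq-growth}
\end{equation}
for some $K\ge0$, then $f\in\G_\omega$. Conversely, every $f\in\G_\omega$ satisfies
\eqref{eq-growth} with $K=0$.
\label{prop-main}
\end{prop}

\begin{proof}
Let $\rho$ be the index of $\omega$, and put $\tau:=1-(2-\rho)/16$, so that
$\rho/2<\tau<1$. By \eqref{eq-growth} and Lemma \ref{lem-box}, with
$L=K\omega(\sqrt{Mt})$,
\[
2\pi|\ip xy|-t\le Ct^\tau\quad\text{whenever}\quad\Pi_f(x,y)=\e^{-t}
\text{ and $t$ is large}.
\]
The sets $\{\Pi_f\ge\e^{-t}\}$ are compact, so it follows that $f$ is nearly
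critical. The left-hand side is positive only if $t\le2\pi|x||y|$. Hence
\eqref{eq-err} holds for the weight $\omega_0(r):=Cr^{2\tau}$, and
$f\in\G_{\omega_0}$ by Proposition \ref{prop-factor}. After a linear change of
variables, which affects only the constant in $\omega_0$, we have $f=\gamma\phi$
and $\hat f=\gamma\chi$, where $\gamma(x)=\e^{-\pi\ip xx}$.

Suppose that \eqref{eq-err} holds for a weight $\omega_j\le\omega_0$ of index
$2\tau$. The constants that follow do not depend on $\omega_j$. By Proposition
\ref{prop-factor}, $\log|\phi(z)|$ and $\log|\chi(z)|$ are at most
$C\omega_j(1+|z|)$. Fix $x_0,y_0\in\R^n$ with $\ip{x_0}{y_0}\ge0$; the other sign is
handled in the same way. Put $r:=1+|x_0|+|y_0|$ and $W:=\omega_j(r)\le Cr^2$. We
estimate
\[
F(z,w):=f(z)\hat f(w)\,\e^{2\pi\ip zw}=\phi(z)\chi(w)\gamma(z-w)
\]
at $(x_0,y_0)$. We may assume that $|F(x_0,y_0)|\ge1$, and then $|x_0-y_0|^2\le CW$.
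Introduce coordinates $(X,Y)$ by
\[
z=x_0+rX,\qquad z-w=x_0-y_0+\sqrt W\,Y.
\]
For $(X,Y)$ in the unit ball of $\C^{2n}$, we have $|z|+|w|\le Cr$ and
$\log|F|\le CW$. Let $t:=C_1r^2$ and $L:=K\omega(\sqrt t)$, with $C_1$ a large
constant. The real points of the ball at which $\log|F|>L$ lie in $E_f(t,1,L)$.
The Jacobian of the change of variables is $r^nW^{n/2}$. So by
\eqref{eq-growth}, these points have measure at most $C(\omega(r)/W)^{n/2}$ in the
coordinates $(X,Y)$. Lemma \ref{lem-two} and Young's inequality give
\[
\log|F(x_0,y_0)|\le C\omega(r)+CW^{7/8}\omega(r)^{1/8}
\le\tfrac12\omega_j(r)+C_2\,\omega(r),
\]
with $C_2\ge1$. Thus \eqref{eq-err} holds for
$\omega_{j+1}:=\min(\omega_0,\frac12\omega_j+C_2\omega)$, which is again a weight of
index $2\tau$. By induction, $\omega_j\le2^{-j}\omega_0+2C_2\omega$. Letting
$j\to+\infty$, we obtain \eqref{eq-err} for the weight $2C_2\omega$. Proposition
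\ref{prop-factor} now gives $f\in\G_\omega$.

For the converse, we may again take $A=I$. By \eqref{eq-ft},
\[
\log\Pi_f(x,y)\le-\pi|x|^2-\pi|y|^2+C\omega(1+|x|+|y|).
\]
For $t\ge1$, every point of $E_f(t,1,0)$ therefore has $|x|+|y|\le C\sqrt t$ and
$\min_\pm|x\pm y|^2\le C\omega(\sqrt t)$. This gives \eqref{eq-growth} with $K=0$.
\end{proof}

\section{The proofs of the theorems on the line}
\label{sec-line}

We still have to produce analyticity out of an assumption on measure alone.
The \emph{Mahler measure} $\Mah(p)$ of a trigonometric polynomial $p$ is the
geometric mean of $|p|$ over the torus. We use the following inequality of
Akhtari and Vaaler \cite[Corollary 1.1]{AV}, which sharpens a result of
Dobrowolski and Smyth \cite{DS}. If $p(s)=\sum_{k=0}^Nc_k\e^{2\pi\imag m_ks}$, where
$m_0<\cdots<m_N$ are integers, then
\begin{equation}
|c_k|\le\binom Nk\Mah(p),\qquad k=0,\ldots,N.
\label{eq-AV}
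\end{equation}
What matters for us is that the factor is small for frequencies near the ends of
the spectrum, no matter how the frequencies are spaced.

The next lemma is a version of Nazarov's random periodization \cite{Naz}, which
Jaming \cite{Jam} extended to $\R^n$. Its constants depend only on $n$.

\begin{lem}
Let $h,\hat h\in L^1(\R^n)$ and $y_0\in\R^n$. Let $U,V,D\subset\R^n$ have finite
measure, and let $\sigma>0$ with $|U|\le\sigma$. There is a lattice
$\Lambda=sO\Z^n$, with $O$ orthogonal and $s\ge c\sigma^{-1/n}$, such that

{\rm(a)} at most $C\sigma|V|$ points of $y_0+(\Lambda\setminus\{0\})$ lie in $V$,
and at most $C\sigma|D|$ lie in $D$, and

{\rm(b)} the trigonometric polynomial
\[
p(x):=\hat h(y_0)+\sum_{0\ne\lambda\in\Lambda,\ y_0+\lambda\in V}
\hat h(y_0+\lambda)\,\e^{2\pi\imag\ip\lambda x}
\]
satisfies
\[
\Mah(p)^2\le C(1+\sigma|V|)\,\|\hat h\|_\infty
\bigg(\int_{\R^n\setminus U}|h|+\sigma\int_{\R^n\setminus V}|\hat h|\bigg).
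\]
\label{lem-per}
\end{lem}

\begin{proof}
Define $s_0$ by $(2s_0)^n\sigma=\frac14$. Choose $s\in[s_0,2s_0]$ and $O$
independently and uniformly at random. For $0\ne k\in\Z^n$, the vector $sOk$ lies
in the shell $s_0|k|\le|y|\le2s_0|k|$, and its density is at most
$C(s_0|k|)^{-n}$. The sum of these densities over $k$ is at most $C\sigma$. So for
$\varphi\ge0$, the expectation of $\sum_{0\ne\lambda\in\Lambda}\varphi(y_0+\lambda)$ is
at most $C\sigma\int\varphi$. By Chebyshev's inequality, there is a lattice for
which this sum is at most $4C\sigma\int\varphi$ for each of the three functions
$1_V$, $1_D$, and $|\hat h|1_{\R^n\setminus V}$. This proves (a).

Let $\Lambda^*$ be the dual lattice. The torus $\R^n/\Lambda^*$ has volume
$s^{-n}\ge4\sigma$, and Poisson's formula
\[
\sum_{\lambda\in\Lambda}\hat h(y_0+\lambda)\,\e^{2\pi\imag\ip\lambda x}
=s^{-n}\sum_{\nu\in\Lambda^*}h(x+\nu)\,\e^{-2\pi\imag\ip{y_0}{x+\nu}}
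\]
holds a.e.\ on it, as the series on the left converges absolutely. The left-hand
side differs from $p$ by at most $C\sigma\int_{\R^n\setminus V}|\hat h|$. The image
of $U$ covers at most a quarter of the torus. The contribution of
$h1_{\R^n\setminus U}$ to the right-hand side has mean modulus at most
$\int_{\R^n\setminus U}|h|$, so it exceeds four times this number on at most a
quarter of the torus. On one half of the torus, $|p|$ is therefore at most a
constant times the last factor in (b). On the other half, we use
$|p|\le C(1+\sigma|V|)\|\hat h\|_\infty$.
\end{proof}

\begin{prop}
There are absolute constants $\delta,b>0$ such that every nonzero $f\in L^2(\R)$
with $\mu_f(t)\le\delta t$ for all large $t$ is subcritical with exponent $b$.
\label{prop-entry}
\end{prop}

\begin{proof}
Here, $C$ and $c$ are absolute constants, $\delta\le\frac14$, and $t$ is large in
terms of $f$. The sets
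\[
U_t:=\{|f|>\e^{-t}\},\qquad V_t:=\{|\hat f|>\e^{-t}\}
\]
have finite measure, and these measures are bounded away from $0$. Put
\[
D_t:=\{y\in V_t:\,|y|>2t/|U_t|\}.
\]
At least half of $U_t$ consists of points with $|x|>|U_t|/4$. For such $x$ and for
$y\in D_t$, we have $\Pi_f(x,y)>\e^{-2t}>\e^{-2\pi|xy|}$. Hence
$\frac12|U_t||D_t|\le\mu_f(2t)$, and so
\begin{equation}
|U_t||D_t|\le4\delta t,\qquad|U_t||V_t|\le5t.
\label{eq-UV}
\end{equation}
In particular, $|U_t|+|V_t|\le C_ft$. Summing over the levels $t,t+1,t+2,\ldots$,
we find that
\[
\int_{\R\setminus U_t}|f|+\int_{\R\setminus V_t}|\hat f|\le C_f\,t\,\e^{-t}.
\]
So $f$ and $\hat f$ are integrable, and we may take them to be bounded and
continuous.

For $y_0\in\R$, we apply Lemma \ref{lem-per} to $f$, $U_t$, $V_t$, $D_t$, with
$\sigma=|U_t|$. The polynomial $p$ has $N+1$ terms, where $N\le C|U_t||V_t|\le Ct$.
Moreover, $\Mah(p)^2\le C_ft^3\e^{-t}$, so that $\Mah(p)\le\e^{-2t/5}$, uniformly in
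$y_0$. We use this in two ways.

First, fix $y_0$ with $\hat f(y_0)\ne0$. By \eqref{eq-AV},
$|\hat f(y_0)|\le2^N\e^{-2t/5}$, which gives Nazarov's bound
\begin{equation}
|U_t||V_t|\ge ct.
\label{eq-naz}
\end{equation}
Second, let $y_0>2t/|U_t|$ be arbitrary. The points of $V_t$ to the right of $y_0$
belong to $D_t$. By \eqref{eq-UV}, the number $k$ of positive frequencies of $p$ is
at most $C\delta t$. If $\delta$ is a small enough absolute constant, then
\[
\binom Nk\le\delta^{-k}(1+\delta)^N\le\e^{Ct\delta\log(\e/\delta)}\le\e^{t/15},
\]
and \eqref{eq-AV} gives $|\hat f(y_0)|\le\e^{-t/3}$. The same argument applies for
$y_0<-2t/|U_t|$, and the roles of $f$ and $\hat f$ may be interchanged. Thus
$|y|\le2t/|U_t|$ on $V_{t/3}$ and $|x|\le2t/|V_t|$ on $U_{t/3}$. By \eqref{eq-naz},
\[
|xy|\le Ct,\qquad(x,y)\in U_{t/3}\times V_{t/3}.
\]
As $f$ and $\hat f$ are bounded, a point with $\Pi_f(x,y)=\e^{-\tau}$ lies in
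$U_{\tau+C_f}\times V_{\tau+C_f}$. Hence $|xy|\le C\tau+C_f$ at such a point, which is
\eqref{eq-sub} with an absolute $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
We may assume that $f\ne0$. Since $\sqrt{t\,\omega(\sqrt t)}=\mathrm o(t)$, the main
equivalence follows from Propositions \ref{prop-entry} and \ref{prop-main}. The
choice $\omega(r)=1+\log r$ gives (a).

For (b) and (c), it remains to examine $f(x)=\phi(x)\e^{-\pi x^2}$, where $\phi$ is a
polynomial. By \eqref{eq-ft},
\[
\Pi_f(x,y)\,\e^{2\pi|xy|}=|\phi(x)\chi(y)|\,\e^{-\pi(|x|-|y|)^2},
\]
where $\chi$ is a polynomial of the same degree. If the degree is positive and $t$
is large, the set in \eqref{eq-mu} contains all points with
$\sqrt t/4\le x\le\sqrt t/3$ and $\pi(x-y)^2\le\frac12\log t$. Then
$\mu_f(t)\ge c\sqrt{t\log t}$. If the degree is $0$, then
$|\phi\chi|=\sqrt2\,\|f\|_{L^2}^2$. In this case $\mu_f$ vanishes if this number is at
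most $1$, and otherwise $\mu_f(t)$ is comparable to $\sqrt t$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Suppose that $\mu_f(t,\kappa)\le c(\kappa-1)^4t$ for all large $t$, where $c$ is a
small absolute constant. Since $\mu_f(t)\le\mu_f(t,\kappa)$, Proposition
\ref{prop-entry} shows that $f$ is subcritical with an absolute exponent. By Lemma
\ref{lem-box} with $L=0$,
\[
2\pi\kappa|xy|\le\big(1+Cc^{1/4}(\kappa-1)\big)\,t
\]
whenever $\Pi_f(x,y)=\e^{-t}$ and $t$ is large, with an absolute $C$. If
$Cc^{1/4}<1$, there is an $\epsilon>0$ such that
$\Pi_f\,\e^{2\pi|xy|}\le\Pi_f^\epsilon$ off a compact set. As $f$ and $\hat f$ decay
exponentially, \eqref{eq-beu} holds. Then $f=0$, a contradiction.
\end{proof}

\section{An extension to higher dimensions}
\label{sec-high}

In $\R^n$, $n=1,2,3,\ldots$, we allow three exceptional sets of finite measure:
one for $x$, one for $y$, and one for the pair $(x,y)$.

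\begin{thm}
Let $S,\Sigma\subset\R^n$ and $\Omega\subset\R^{2n}$ have finite measure. Let
$f\in L^2(\R^n)$ be such that $f$ does not vanish a.e.\ off $S$, and $\hat f$ does
not vanish a.e.\ off $\Sigma$. Suppose that, for some $C_0>0$ and $N\ge0$,
\begin{equation}
|f(x)\hat f(y)|\le C_0(1+|x|+|y|)^N\e^{-2\pi|\ip xy|}
\label{eq-hyp}
\end{equation}
whenever $x\notin S$, $y\notin\Sigma$, and $(x,y)\notin\Omega$. Then

{\rm(a)} $f(x)=P(x)\,\e^{-\pi\ip{Ax}x}$ a.e., where $A$ is a real positive definite
symmetric matrix and $P$ is a polynomial of degree at most $N/2$, and

{\rm(b)} if $N=0$, then $2^{n/2}\|f\|_{L^2}^2\le C_0$.
\label{thm-3}
\end{thm}

The nonvanishing assumption only rules out the cases in which \eqref{eq-hyp} says
nothing. With $S=\Sigma=\emptyset$, part (b) shows that for $f\ne0$, the set where
\[
|f(x)\hat f(y)|>\alpha\,\|f\|_{L^2}^2\,\e^{-2\pi|\ip xy|}
\]
has infinite measure for every $\alpha<2^{n/2}$. For Gaussians this set is empty
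when $\alpha=2^{n/2}$, and for all other $f$ it has infinite measure for every
$\alpha$. This contains the $n$-dimensional theorems of Beurling and Benedicks. By
Chebyshev's inequality, $f$ is also a polynomial times a Gaussian as soon as
\[
(1+|x|+|y|)^{-N}f(x)\hat f(y)\,\e^{2\pi|\ip xy|}\in L^p(\R^{2n})
\]
for some $p>0$. The case $p=1$ is the classification in \cite{BDJ}.

For Hardy's theorem, no nonvanishing assumption is needed.

\begin{thm}
Let $f\in L^2(\R^n)$. Suppose that $|f(x)|\le C\e^{-\pi|x|^2}$ off a set of finite
measure, and that $|\hat f(y)|\le C\e^{-\pi|y|^2}$ off a set of finite measure. Then
$f$ is a constant multiple of $\e^{-\pi|x|^2}$.
\label{thm-4}
\end{thm}

Finite measure cannot be relaxed to zero density here, even for one of the two
sets. Indeed, Nazarov and Olevskii \cite{NO} found a nonzero function on the line
whose support has finite measure and whose spectrum has density zero.

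\begin{rem}
Define $\mu_f(t):=|E_f(t,1,0)|$ in $\R^n$. Proposition \ref{prop-main} shows that a
subcritical $f$ belongs to $\G_\omega$ if and only if
$\mu_f(t)=\mathrm O((t\,\omega(\sqrt t))^{n/2})$. This is the full analogue of the
equivalence in Theorem \ref{thm-1}, except for the a priori assumption
\eqref{eq-sub}, which we have not removed for $n\ge2$. That question is related to
the expected exponent $(|S||\Sigma|)^{1/n}$ in Nazarov's inequality; see \cite{Jam}.
\end{rem}

\section{Proofs of the higher dimensional theorems}

The following result takes the place of Proposition \ref{prop-entry}.

\begin{prop}
Let $f\in L^2(\R^n)$ and $a>0$. Suppose that $|f(x)|\le C\e^{-a|x|}$ off $S$ and
$|\hat f(y)|\le C\e^{-a|y|}$ off $\Sigma$, where $S$ and $\Sigma$ have finite measure.
Then, for some $a'>0$, we have $|f(x)|+|\hat f(x)|\le C'\e^{-a'|x|}$ a.e.\ on $\R^n$.
\label{prop-exp}
\end{prop}

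\begin{proof}
Both functions are integrable, so we may take them to be bounded and continuous.
By symmetry, it is enough to estimate $f(x_0)$ when $r:=|x_0|$ is large. We first
fix a small number $\sigma\in(0,1)$, to be specified below. The constants $C,\beta$
that follow depend on neither $\sigma$ nor $x_0$. Put $m:=\lceil r\rceil$ and
\[
h(x):=f(x)\sin^m\bigg(\frac{\pi\ip x{x_0}}{2r^2}\bigg).
\]
Then $h(x_0)=f(x_0)$ and $|h|\le|f|$, while $|h(x)|\le2^{-m}|f(x)|$ for $|x|\le r/3$.
Also, $\hat h(y)=\sum_{j=0}^mc_j\hat f(y-\eta_j)$, where $\sum|c_j|=1$ and
$|\eta_j|\le1$. Let
\[
U:=\{x\in S:\,|x|>r/3\},\qquad D:=\bigcup_{j=0}^m(\Sigma+\eta_j),\qquad
V:=\{|y|\le r\}\cup D.
\]
For large $r$, we have $|U|\le\sigma$, $|D|\le Cr$, and $|V|\le Cr^n$. Moreover, for
some $\beta>0$,
\[
\int_{\R^n\setminus U}|h|+\int_{\R^n\setminus V}|\hat h|\le C\e^{-\beta r}.
\]

For arbitrary $y_0\in\R^n$, Lemma \ref{lem-per} gives a polynomial $p$ with constant
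term $\hat h(y_0)$ and $\Mah(p)\le Cr^{n/2}\e^{-\beta r/2}$. As in \cite{Jam}, we count
its frequencies $sOk$, $k\in\Z^n$, one coordinate at a time. Those which come from
the ball give at most $1+2r/s$ values of each coordinate $k_i$, and at most
$C\sigma|D|$ further nonzero frequencies come from $D$. So $k_i$ takes at most
$\ell:=2+C\sigma^{1/n}r$ values.

We apply \eqref{eq-AV} in the first variable of the torus, take the geometric mean
in the other variables, and repeat with the next variable. This bounds each
coefficient of $p$ by $2^{n\ell}\Mah(p)$. We now choose $\sigma$ so small that
$2^{n\ell}\le C\e^{\beta r/4}$. Then $\|\hat h\|_\infty\le Cr^{n/2}\e^{-\beta r/4}$, and
\[
|f(x_0)|=|h(x_0)|\le|V|\,\|\hat h\|_\infty+\int_{\R^n\setminus V}|\hat h|
\le C\e^{-\beta r/5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
Write $\Omega':=\Omega\cup(S\times\R^n)\cup(\R^n\times\Sigma)$.

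STEP 1. We show that $f$ and $\hat f$ decay exponentially. Choose a bounded set
$Y\subset\R^n\setminus\Sigma$ of positive measure on which $|\hat f|$ is bounded below.
Then choose $a>0$ so small that each slab $\{y:|\ip\theta y|<a\}$, $|\theta|=1$,
contains less than half of $Y$. By Fubini's theorem, for $x$ off a set of finite
measure, we have $x\notin S$ and $|\{y:(x,y)\in\Omega\}|<|Y|/2$. For such $x$, there
is a $y\in Y$ with $(x,y)\notin\Omega'$ and $|\ip xy|\ge a|x|$, and \eqref{eq-hyp} gives
$|f(x)|\le C\e^{-a|x|}$. The same argument applies to $\hat f$. By Proposition
\ref{prop-exp}, after a change on null sets,
\begin{equation}
|f(x)|+|\hat f(x)|\le C\e^{-a'|x|},\qquad x\in\R^n.
\label{eq-exp}
\end{equation}

STEP 2. We show that $f$ is nearly critical. By \eqref{eq-exp}, $f(z)\hat f(w)$ is
bounded and holomorphic within a fixed distance $R\le1$ of $\R^{2n}$. In the real
ball of radius $R$ about $(x_0,y_0)$, we have
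\[
\log\Pi_f\le-2\pi|\ip{x_0}{y_0}|+C(1+|x_0|+|y_0|)\quad\text{off }\Omega'.
\]
The measure of the part of $\Omega'$ in this ball tends to $0$ as
$\min(|x_0|,|y_0|)\to+\infty$. For $0<b<2\pi$, Lemma \ref{lem-two} therefore gives
\begin{equation}
\log\Pi_f(x_0,y_0)\le-b|\ip{x_0}{y_0}|+C_b(1+|x_0|+|y_0|)
\label{eq-lin}
\end{equation}
when $\min(|x_0|,|y_0|)$ is large. When this minimum is bounded, \eqref{eq-lin} holds
because $\Pi_f$ is bounded. A weighted geometric mean of \eqref{eq-exp} and
\eqref{eq-lin} shows that $f$ is subcritical. Then \eqref{eq-exp} holds for every
$a'$, and a second such mean shows that $f$ is nearly critical.

STEP 3. We find the Gaussian factor. By \eqref{eq-exp}, $|x|+|y|\le Ct$ on
$\{\Pi_f>\e^{-t}\}$. With $\omega(r):=1+\log r$ and $K$ large, \eqref{eq-hyp} thus
implies that
\begin{equation}
E_f\big(t,1,K\omega(\sqrt t)\big)\subset\Omega'\cap\{\Pi_f>\e^{-t}\}
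\label{eq-incl}
\end{equation}
for large $t$. In Lemma \ref{lem-box}, we have
$|\Omega'\cap(D_1\times D_2)|\le|\Omega|+|S||D_2|+|\Sigma||D_1|$. Hence
\[
2\pi|\ip xy|-t\le C\log t+
Ct\bigg(\frac1{t^n}+\frac1{1+|x|}+\frac1{1+|y|}\bigg)^{1/(4n)}
\]
whenever $\Pi_f(x,y)=\e^{-t}$ and $t$ is large. If the left-hand side is positive,
then $t\le2\pi|x||y|$, and the right-hand side is at most $C(1+|x|+|y|)^{2-1/(4n)}$.
By Proposition \ref{prop-factor}, $f$ and $\hat f$ are Gaussians times entire
functions of order less than $2$.

STEP 4. We now know that $|x|+|y|\le C\sqrt t$ on $\{\Pi_f>\e^{-t}\}$. The sets in
\eqref{eq-incl} therefore have measure $\mathrm O(t^{n/2})$. Proposition
\ref{prop-main} gives $f\in\G_\omega$, which means that $f=P\,\e^{-\pi\ip{Ax}x}$ for a
polynomial $P$.

Let $P_k$ be the leading homogeneous part of $P$. For the last assertions, we may
take $A=I$; this change of variables does not alter $C_0$ when $N=0$. By
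\eqref{eq-ft},
\[
\Pi_f(x,y)\,\e^{2\pi\ip xy}=|P(x)\chi(y)|\,\e^{-\pi|x-y|^2},
\]
where $\chi$ is a polynomial with leading part $(-\imag)^kP_k$. Take an open cone
$\Gamma$ on which $|P_k(x)|\ge c|x|^k$, and let $\epsilon>0$. The set
$\{(x,y):x\in\Gamma,\ |x-y|<\epsilon\}$ has infinite measure, but it meets $\Omega'$ in a
set of finite measure. So \eqref{eq-hyp} holds at arbitrarily distant points of
this set, which forces $2k\le N$. If $N=0$, then $|P\chi|=2^{n/2}\|f\|_{L^2}^2$, and
(b) follows on letting $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-4}]
Let $f\ne0$, and let $S$ and $\Sigma$ be the two exceptional sets. By Proposition
\ref{prop-exp}, $f$ and $\hat f$ are real analytic, and hence nonzero a.e. Since
$|x|^2+|y|^2\ge2|\ip xy|$, Theorem \ref{thm-3} applies with $N=0$ and
$\Omega=\emptyset$. Thus $f=c\,\e^{-\pi\ip{Ax}x}$. An open cone has infinite measure, so
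the two bounds give $A\ge I$ and $A^{-1}\ge I$. Therefore $A=I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} S. Akhtari and J. D. Vaaler, \emph{Lower bounds for Mahler measure that
depend on the number of monomials}. arXiv:1810.12413.

\bibitem{AB} W. O. Amrein and A. M. Berthier, \emph{On support properties of
$L^p$-functions and their Fourier transforms}. J. Funct. Anal. \textbf{24} (1977),
258--267.

\bibitem{Ben} M. Benedicks, \emph{On Fourier transforms of functions supported on
sets of finite Lebesgue measure}. J. Math. Anal. Appl. \textbf{106} (1985),
180--183.

\bibitem{Beu} A. Beurling, \emph{The collected works of Arne Beurling}, Vol.~2.
Birkh\"auser, Boston, 1989.

\bibitem{BDJ} A. Bonami, B. Demange, and P. Jaming, \emph{Hermite functions and
uncertainty principles for the Fourier and the windowed Fourier transforms}. Rev.
Mat. Iberoamericana \textbf{19} (2003), 23--55.

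\bibitem{DS} E. Dobrowolski and C. Smyth, \emph{Mahler measures of polynomials that
are sums of a bounded number of monomials}. Int. J. Number Theory \textbf{13}
(2017), 1603--1610.

\bibitem{Gao} X. Gao, \emph{On Beurling's uncertainty principle}. arXiv:1506.05209.

\bibitem{GT} R. Garg and S. Thangavelu, \emph{Variations on a theorem of Beurling}.
arXiv:1203.1098.

\bibitem{Hardy} G. H. Hardy, \emph{A theorem concerning Fourier transforms}. J.
London Math. Soc. \textbf{8} (1933), 227--231.

\bibitem{Hed} H. Hedenmalm, \emph{Heisenberg's uncertainty principle in the sense of
Beurling}. J. Anal. Math. \textbf{118} (2012), 691--702; arXiv:1203.5222.

\bibitem{H} L. H\"ormander, \emph{A uniqueness theorem of Beurling for Fourier
transform pairs}. Ark. Mat. \textbf{29} (1991), 237--240.

\bibitem{Jam} P. Jaming, \emph{Nazarov's uncertainty principles in higher
dimension}. J. Approx. Theory \textbf{149} (2007), 30--41.

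\bibitem{Lys} T. K. Lysen, \emph{A discrete Hardy uncertainty principle}.
arXiv:2605.03679.

\bibitem{Naz} F. L. Nazarov, \emph{Local estimates for exponential polynomials and
their applications to inequalities of the uncertainty principle type}. St.
Petersburg Math. J. \textbf{5} (1994), 663--717.

\bibitem{NO} F. Nazarov and A. Olevskii, \emph{A function with support of finite
measure and ``small'' spectrum}. In: 50 years with Hardy spaces, Oper. Theory Adv.
Appl. \textbf{261}, Birkh\"auser, 2018.

\bibitem{Neyt} L. Neyt, \emph{Optimal Beurling-H\"ormander-type uncertainty
principles and nontriviality of Gelfand-Shilov spaces}. arXiv:2611.26041.

\end{thebibliography}

\end{document}
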